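\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathscr M}
\newcommand{\N}{\mathscr N}
\newcommand{\R}{\mathscr R}
\newcommand{\A}{\mathcal A}
\newcommand{\rk}{\mathbf r}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\ux}{\underline x}
\newcommand{\uy}{\underline y}
\newcommand{\uw}{\underline w}
\newcommand{\ue}{\underline e}
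\newcommand{\fw}[1]{\overrightarrow{#1}}
\newcommand{\bw}[1]{\overleftarrow{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title{Universality for arrangements of four flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the schemes $X$ for which $\PGL_n\times X$ is the realization scheme of a matricube. They include all affine schemes of finite type over $\Z$, and four complete flags always suffice. We deduce which classes of fields a matricube can be representable over, and show that recognizing regular matricubes is equivalent to Hilbert's tenth problem over $\Q$. We also prove that the analogue of Rota's conjecture for matricubes fails over every field. The number four is optimal in each of these results.
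\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $\kappa$ and flags $G^1,\dots,G^m$ in a finite-dimensional $\kappa$-vector space. Here $G^i$ is a chain
\[ 0=G^i_0\subseteq G^i_1\subseteq\dots\subseteq G^i_{\varrho_i} \]
whose dimension grows by at most one at each step. Write $[n]=\{0,\dots,n\}$. The relative position of the flags is recorded by the function
\begin{equation}\label{eq:rank}
\rk(\ux)=\dim G(\ux),\qquad G(\ux):=G^1_{x_1}+\dots+G^m_{x_m},
\end{equation}
on the hypercuboid $[\varrho_1]\times\dots\times[\varrho_m]$.

Amini and Gierczak~\cite{AG} axiomatized these functions. A \emph{matricube} with $m$ directions is a function $\rk$ on the hypercuboid that vanishes at the origin, increases by $0$ or $1$ along each unit step $\ue_i$, and is submodular for the coordinatewise maximum $\vee$ and minimum $\wedge$. Its largest value is its \emph{rank}. It is \emph{simple} if $\varrho_i>0$ and $\rk(t\ue_i)=t$ for all $i$ and $t$. We call it \emph{complete} if, in addition, every $\varrho_i$ equals the rank. It is \emph{representable} over $\kappa$ if it has the form~\eqref{eq:rank}, and \emph{regular} if it is representable over every field.

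The representability theorem of~\cite[Theorem 9.1]{AG} says that over an infinite or sufficiently large field, a matricube is representable exactly when an associated matroid, its natural matroid, is. That paper leaves open the description of regular matricubes and the analogue of Rota's conjecture over finite fields. Our purpose here is to describe representability over all fields at once, and in fact over $\Z$.

\subsection{Moduli of flag arrangements}

Let $\M$ be a simple matricube of rank $n$. Its representations in $n$-space form a scheme $\R(\M)$ over $\Z$, the \emph{realization scheme}, on which $\PGL_n$ acts. Denote by $\Fl_b$ the scheme of complete flags in $\Z^b$. Our main result is the following.

\begin{thm}\label{thm:main}
For a nonempty scheme $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is of finite type over $\Z$ and admits an affine morphism to $\Fl_b$ for some $b\ge1$.
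\item There is a simple matricube $\M$, of some rank $n$, with $\R(\M)\simeq\PGL_n\times X$.
\item There is a complete matricube $\M$ with four directions, of some rank $n$, and a $\PGL_n$-equivariant isomorphism $\R(\M)\simeq\PGL_n\times X$.
\end{enumerate}
\end{thm}

Since $\Fl_1=\Spec\Z$, every nonempty affine scheme of finite type over $\Z$ occurs. No free parameters are added and no points are removed. Thus, over every field $\kappa$, including $\F_2$, the representations of $\M$ in $\kappa^n$ are classified up to isomorphism by $X(\kappa)$. Closed subschemes of $(\PP^1)^s$ also satisfy (1), whereas $\PP^2$ does not.

Four cannot be replaced by three, because matricubes with at most three directions are known to be regular (Proposition~\ref{prop:three}).

\subsection{Reduction to four flags}

The obstacle to an exact universality theorem is that a rank function records all the non-incidences of a configuration, and these vary from one point of $X$ to another. We overcome this in Theorem~\ref{thm:partial}. It encodes any number of flags by four flags, in such a way that a chosen set of ranks is recorded and the others are forgotten. Recording all of them gives a counterpart of~\cite[Theorem 9.1]{AG} with no hypothesis on the field.

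\begin{thm}\label{thm:four}
Let $\N$ be a simple matricube with at least two directions, representable over some field. There is a complete matricube $\M$ with four directions such that, for every field $\kappa$, the groupoids of representations of $\N$ and of $\M$ over $\kappa$ that span their ambient space are equivalent.
\end{thm}

\subsection{Regular matricubes}

Question 9.2 of~\cite{AG} asks for a characterization of regular matricubes, in the spirit of the theorems of Tutte and Seymour.

\begin{thm}\label{thm:regular}
\leavevmode
\begin{enumerate}
\item A class of fields is the class over which some matricube is representable if, and only if, it is the class over which some finite system of polynomial equations with integer coefficients is solvable. Four directions suffice.
\item Deciding whether a matricube is regular is Turing equivalent to Hilbert's tenth problem over $\Q$. This remains true for complete matricubes with four directions.
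\end{enumerate}
\end{thm}

For example, for every prime $p$, some matricube is representable over all fields except $\F_p$. A matroid representable over $\F_2$ and $\F_3$ is regular~\cite{Tut}. Therefore \cite[Theorem 9.1]{AG} cannot be extended to all fields, whichever matroid is used in place of the natural one.

A recent preprint~\cite{OAI} proves that no algorithm decides whether an integer polynomial has a rational zero. Granting that result, which we use nowhere else, \emph{regularity of matricubes is undecidable}.

\subsection{Excluded minors}

The \emph{minors} of a matricube are its restrictions to intervals of the hypercuboid, translated to the origin and normalized to vanish there~\cite[Section 2.5]{AG}.

\begin{thm}\label{thm:minors}
Let $\N$ be a matricube with $m\ge4$ directions, representable over some field. Then $\N$ is a minor of a matricube $\M$ with $m$ directions such that $\M$ is representable over no field, while every proper minor of $\M$ is representable over every field over which $\N$ is.
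\end{thm}

Taking $\N$ regular and large, we get infinitely many matricubes with four directions that are excluded minors for all fields simultaneously. This answers~\cite[Question 9.3]{AG} in the negative. Their local matroids are proper minors, so the local obstructions of~\cite[Proposition 8.2]{AG} are not sufficient over any field.

\subsection{Further related work}

Universality for matroids goes back to von Staudt's constructions and to Mn\"ev~\cite{Mn}. In Lafforgue's version~\cite[Theorem I.14]{Laf}, an affine scheme $X$ is replaced by an open subscheme of $X\times\mathbb A^N$ that surjects onto $X$. See~\cite{LV,Roy} for other versions up to smooth morphisms. Such statements do not control points over a given finite field, and Tutte's theorem shows that for matroids this loss is unavoidable. Kapovich and Millson~\cite{KM} obtain $X$ itself, for arrangements in which incidences are imposed but the full rank function is not. Section~\ref{sec:modules} follows this approach, with matrix coordinates as in~\cite{KPY}. Sturmfels~\cite{Stu} related representability of matroids over $\Q$ to Hilbert's tenth problem. Lemma~\ref{lem:closed} is a variant for complete flags of Reineke's theorem on quiver Grassmannians~\cite{Rei}.

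After the last step of each flag is omitted, complete matricubes are the permutation arrays of Eriksson and Linusson~\cite{EL}, by~\cite[Theorem 7.1]{AG}. Up to taking annihilators, $\R(\M)$ is then the permutation array scheme of Billey and Vakil~\cite{BV}, whose work is the closest to ours. They deduce from Mn\"ev's theorem that these schemes have all singularity types, using an unbounded number of flags in dimension three. They also give a non-representable example with four flags, of V\'amos type, which is the starting point of Section~\ref{sec:minors}.

Theorem~\ref{thm:minors} is modeled on a theorem of Mayhew, Newman and Whittle~\cite{MNW} for matroids over infinite fields. Like theirs, our proof uses Ingleton's inequality. For binary $2$-polymatroids, infinitely many excluded minors were found in~\cite{OSW}.

\subsection{Organization of the text}

Section~\ref{sec:basic} collects preliminaries. Sections~\ref{sec:block} and~\ref{sec:partial} contain the reduction to four flags. In Section~\ref{sec:modules}, we apply it to modules over a finitely presented ring. Theorems~\ref{thm:main}, \ref{thm:regular} and~\ref{thm:minors} are proved in Sections~\ref{sec:moduli}, \ref{sec:regular} and~\ref{sec:minors}, respectively. Section~\ref{sec:further} raises two questions.

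\section{Basic properties}\label{sec:basic}

Throughout, $k$ is a commutative local ring and all $k$-modules are finitely generated.

\subsection{Ranks over local rings}

A submodule $S$ of a free module $V$ \emph{has rank $s$} if $V/S$ is free of rank $\rank V-s$. In that case, $S$ is a free direct summand. A map of free modules has rank $s$ if its image does. Equivalently, its minors of size $s+1$ vanish and those of size $s$ generate the unit ideal. Rank conditions thus define locally closed subschemes, and this is the scheme structure on $\R(\M)$. In Sections~\ref{sec:block}--\ref{sec:moduli}, the $h$-th term of a flag always has rank $h$.

Direct summands of free $k$-modules are free, and a surjection between free modules of equal rank is bijective. This gives the following facts, which we use freely.
\begin{itemize}
\item Nested submodules of the same rank are equal. Hence, if $S'$ has rank $s$, then $S\subseteq S'$ exactly when $S+S'$ has rank $s$. In particular, a rank function detects the inclusions between the sums that it records.
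\item If $S$, $S'$ and $S+S'$ have ranks $s$, $s'$ and $t$, then $S\cap S'$ has rank $s+s'-t$.
\item In a short exact sequence whose last term is free, the first term is free if, and only if, the middle one is.
\end{itemize}

Our constructions use only direct sums, tensor products, graphs, and sums and intersections of constant rank. They make sense for subbundles over any base, and so define morphisms of schemes. Whether such a morphism satisfies given rank conditions can be checked on local rings. The same is true of being an isomorphism.

\begin{lemma}\label{lem:iso}
A morphism between schemes of finite type over $\Z$ that is bijective on $k$-points for every local ring $k$ is an isomorphism.
\end{lemma}

\begin{proof}
It is \'etale by the lifting criterion for Artinian local rings. Taking $k$ to be a field shows that it is radicial and surjective. An \'etale radicial morphism is an open immersion~\cite[17.9.1]{EGA}.
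\end{proof}

\subsection{Encodings}

\begin{defi}\label{def:encoding}
Let $\GL_d$ act on a scheme $Y$ and let $\GL_{cd}$ act on a scheme $Y'$. An \emph{encoding} is a morphism $\Phi\colon Y\to Y'$ with the following properties for every local ring $k$.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} Every point of $Y'(k)$ is in the $\GL_{cd}(k)$-orbit of some $\Phi(y)$, $y\in Y(k)$.
\item\label{E2} We have $h\,\Phi(y)=\Phi(y')$ if, and only if, $h=\operatorname{diag}(g,\dots,g)$ for some $g\in\GL_d(k)$ with $gy=y'$.
\end{enumerate}
\end{defi}

A composition of encodings is an encoding. An encoding induces an equivalence between the groupoids of $k$-points of the two actions.

\subsection{Completion}

\begin{lemma}\label{lem:complete}
If $\M$ is simple and $\R(\M)\ne\varnothing$, there is a complete matricube $\M^+$ with the same rank and number of directions, and an equivariant isomorphism $\R(\M)\simeq\R(\M^+)$.
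\end{lemma}

\begin{proof}
For each $i$, choose a chain in the hypercuboid that starts at $\varrho_i\ue_i$, and along which $\rk$ increases by one at each step until it reaches its maximum. Prolong the flag $G^i$ of a representation by the sums $G(\ux)$, for $\ux$ in this chain. Since $G(\ux)+G(\uy)=G(\ux\vee\uy)$, the prolonged flags have a rank function $\M^+$ that depends only on $\M$ and the chains. This function detects that each added term equals the corresponding $G(\ux)$. So every representation of $\M^+$ is the prolongation of a unique representation of $\M$, and Lemma~\ref{lem:iso} applies.
\end{proof}

\subsection{Three flags}

The next result is not new. For permutation arrays, it comes from~\cite{SSV}, see~\cite[Section 3.2]{EL}, and Ke and Chen~\cite{KC} construct the flags over an arbitrary field. We include a proof because it shows that our theorems are sharp.

\begin{prop}\label{prop:three}
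Every matricube with at most three directions is regular.
\end{prop}

\begin{proof}
We build the flags one after another, one vector at a time, in a space of large dimension. After dividing by the part of the current flag already built, each step is the following problem. A matricube $\rk$ on $[\varrho_1]\times[\varrho_2]\times[1]$ is given, and flags $A,B$ in $V$ represent $\rk(\cdot,\cdot,0)$ without spanning $V$. Call $(i,j)$ \emph{free} if $\rk(i,j,1)>\rk(i,j,0)$. We need a vector that lies outside $A_i+B_j$ exactly when $(i,j)$ is free.

By submodularity, the free pairs form an order ideal. Let $(i,j)$ be a maximal one, and put $s=\rk(i,j,0)$. If $i<\varrho_1$, then $\rk(i+1,j,0)=\rk(i+1,j,1)=s+1$, and similarly if $j<\varrho_2$. If both hold, submodularity in the upper layer gives $\rk(i+1,j+1,0)\le s+1$. Setting $A_{\varrho_1+1}=B_{\varrho_2+1}=V$, we get in all cases
\[ (A_{i+1}+B_j)\cap(A_i+B_{j+1})\supsetneq A_i+B_j. \]
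Fix a basis of $V$ adapted to both flags. It contains a vector of the left-hand side that is not in the right-hand side. This vector lies outside $A_{i'}+B_{j'}$ exactly when $i'\le i$ and $j'\le j$. The sum of these distinct basis vectors, one for each maximal free pair, solves the problem.
\end{proof}

\section{Block maps}\label{sec:block}

In this section, we show that four flags can record the ranks of all contiguous submatrices of a block matrix.

\subsection{Windows}

A \emph{block module} is an ordered sum $U=U_1\oplus\dots\oplus U_p$ of free modules, each with a complete flag. Its \emph{forward flag} $\fw U$ runs through the flag of $U_1$, then adds that of $U_2$, and so on. Its \emph{backward flag} $\bw U$ runs through the flag of $U_p$, then adds that of $U_{p-1}$, and so on.

A \emph{window} is a submodule $\fw U_i\cap\bw U_j$. It is a sum of consecutive blocks, in which the first and the last may be replaced by terms of their flags. A \emph{cowindow} is a quotient $U/(\fw U_i+\bw U_j)$. It is a sum of consecutive blocks, in which the first and the last may be replaced by their quotients by terms of their flags.

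\begin{lemma}\label{lem:pair}
Let $E,E'$ be complete flags in $U$ with the same rank function as the forward and backward flags of some block module. Then they are the forward and backward flags of a unique block structure on $U$ with the same block sizes.
\end{lemma}

\begin{proof}
Uniqueness holds because each term of the flag of a block is a window. For existence, let $N=\rank U$, let $b$ be the size of the first block, and put $U'=E'_{N-b}$. The rank function gives $U=E_b\oplus U'$ and $E'_{N-b+i}=E_i\oplus U'$ for $i\le b$. For $j\le N-b$, we then have
\[ E_{b+i}+E'_j=E_b\oplus\bigl((E_{b+i}\cap U')+E'_j\bigr). \]
Take $U_1=E_b$, and apply induction to the flags $(E_{b+i}\cap U')_i$ and $(E'_j)_j$ of $U'$.
\end{proof}

\subsection{The four flags of a block map}

A \emph{block map} is a linear map $Z\colon U\to W$ between block modules. It induces a map from each window of $U$ to each cowindow of $W$. If all these maps have ranks, we call the family of ranks the \emph{table} of $Z$. An isomorphism of block maps is a family of flag-preserving isomorphisms of the blocks that intertwines the two maps.

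Let $\A(Z)$ be the arrangement of four flags in $U\oplus W$ given by
\[ A_i=\{(u,Zu):u\in\fw U_i\},\qquad B_j=\bw U_j,\qquad C_s=\fw W_s,\qquad D_t=\bw W_t. \]

\begin{prop}\label{prop:block}
Fix the block sizes.
\begin{enumerate}
\item $Z$ has a table if, and only if, $\A(Z)$ has a rank function. Each determines the other by a rule independent of $k$.
\item The isomorphisms $\A(Z)\to\A(Z')$ are exactly the isomorphisms of block maps.
\item If the rank function of an arrangement over $k$ is that of some $\A(Z)$, over any local ring, then the arrangement is isomorphic to $\A(Z')$ for a block map $Z'$ over $k$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from the exact sequence
\[ 0\to\coker\Bigl(\fw U_i\cap\bw U_j\to\frac{W}{C_s+D_t}\Bigr)\to\frac{U\oplus W}{A_i+B_j+C_s+D_t}\to\frac{U}{\fw U_i+\bw U_j}\to0, \]
whose last term is free.

An isomorphism of arrangements respects $U$, $W$ and the graph, which are last terms of flags. It respects the forward and backward flags of $U$ and $W$, and hence the blocks and their flags. This gives (2), the converse being clear.

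In (3), the rank function shows that $C$ and $D$ have the same last term $W$, and that the last terms of $A$ and $B$ are complements to $W$. Let $U$ be the last term of $B$. Then the last term of $A$ is the graph of a map $Z'\colon U\to W$. The ranks of the sums $A_i+B_j+W$ give the rank function of the pair of flags in $U$ formed by the projection of $A$ and by $B$. We conclude by applying Lemma~\ref{lem:pair} to this pair and to $(C,D)$.
\end{proof}

\section{Partial rank functions}\label{sec:partial}

We now prove the reduction to four flags.

Let $d,m\ge1$, let $\Sigma\subseteq[d]^m$ be an order ideal containing the $m$ coordinate axes, and let $f\colon[d]\times\Sigma\to\Z$ be a function. Denote by $\R(f)\subseteq\Fl_d^{m+1}$ the scheme of complete flags $G=(G^0,G^1,\dots,G^m)$ such that
\[ G^0_j+G^1_{x_1}+\dots+G^m_{x_m}\quad\text{has rank }f(j,\ux)\qquad\text{for all }j\in[d],\ \ux\in\Sigma. \]
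Nothing is required for $\ux\notin\Sigma$.

\begin{thm}\label{thm:partial}
If $\R(f)\ne\varnothing$, there is a complete matricube $\M$ with four directions and an encoding $\R(f)\to\R(\M)$.
\end{thm}

Theorem~\ref{thm:four} follows by completing $\N$ and taking $\Sigma=[d]^m$.

\subsection{The construction}

Let $G$ be a tuple of complete flags in $V=k^d$. Let $U=U_1\oplus\dots\oplus U_{2m}$, where the blocks are copies of $V$ carrying, in this order, the flags
\[ G^1,\ G^0,\ G^2,\ G^0,\ \dots,\ G^m,\ G^0. \]
Let $\sigma\colon U\to V$ be the sum map. The even blocks serve as screens: a submodule that contains one of them is mapped onto $V$, wherever the other flags are. For $\uy\in[d]^{2m}$, write $U(\uy)=\bigoplus_p(U_p)_{y_p}$.

Enumerate $\Sigma=\{\ux^1,\dots,\ux^q\}$. For each $a$, fix a maximal chain $\Gamma_a$ of $[d]^{2m}$ passing through the two points
\[ \uy^{a,-}=(x^a_1,0,x^a_2,0,\dots,x^a_m,0),\qquad \uy^{a,+}=(x^a_1,d,x^a_2,d,\dots,x^a_m,d). \]
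Let $Q_a$ and $T_a$ be copies of $U$, each regarded as a single block with the flag $(U(\uy))_{\uy\in\Gamma_a}$. Let $V_a$ be a copy of $V$ with the flag $G^0$. Define the block map
\begin{gather*}
Z(G)\colon U_1\oplus\dots\oplus U_{2m}\oplus T_1\oplus\dots\oplus T_q\longrightarrow V_1\oplus Q_1\oplus\dots\oplus V_q\oplus Q_q,\\
(u,\tau_1,\dots,\tau_q)\longmapsto(\sigma u,\ u+\tau_1,\ \dots,\ \sigma u,\ u+\tau_q).
\end{gather*}
For all $\uy,\uy'$ and $j$, the map $u\mapsto(\sigma u,u)$ gives an exact sequence
\begin{equation}\label{eq:screen}
0\to\frac{V}{G^0_j+\sigma U(\uy\wedge\uy')}\to\coker\Bigl(U(\uy)\to\frac{V}{G^0_j}\oplus\frac{U}{U(\uy')}\Bigr)\to\frac{U}{U(\uy\vee\uy')}\to0.
\end{equation}

\subsection{The table is constant}

\begin{lemma}\label{lem:constant}
For $G\in\R(f)(k)$, the map $Z(G)$ has a table, and this table does not depend on $G$ or $k$.
\end{lemma}

\begin{proof}
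Fix a window and a cowindow. The window is the sum of a window $U(\uy)$ of $U$ and of a term of the flag of each $T_a$. Divide the cowindow by the images of the latter terms. This shows that the cokernel under consideration is that of
\[ U(\uy)\longrightarrow\bigoplus_a\bigl(V/G^0_{j_a}\oplus U/U(\uy^a)\bigr), \]
for indices $j_a\in[d]$ and $\uy^a\in\Gamma_a$ that depend only on the window and the cowindow.

Put $j=\min_aj_a$, $\uy'=\bigwedge_a\uy^a$ and $\uw=\uy\wedge\uy'$. The displayed map factors through $V/G^0_j\oplus U/U(\uy')$. This module is a direct summand of the target, since each of its blocks maps isomorphically to one of the corresponding blocks there. By~\eqref{eq:screen}, it is enough to show that $G^0_j+\sigma U(\uw)$ has a rank independent of $G$ and $k$.

If $w_p=d$ for some even $p$, this submodule is $V$. Suppose not. We claim that $\ux=(w_1,w_3,\dots,w_{2m-1})$ belongs to $\Sigma$. There are two cases.
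\begin{itemize}
\item Suppose $y^a_p<d$ for some $a$ and some even $p$. Since $\Gamma_a$ is a chain, we have $\uy^a\preceq\uy^{a,+}$. Hence $\ux\preceq\ux^a$.
\item Otherwise, $y_p=w_p<d$ for every even $p$. A window meeting two odd blocks contains an entire even block. So $U(\uy)$ meets at most one odd block, and $\ux$ lies on an axis.
\end{itemize}
This proves the claim. The rank is therefore $f(j',\ux)$, where $j'=\max(j,w_2,w_4,\dots,w_{2m})$.
\end{proof}

\subsection{The table forces the construction}

\begin{lemma}\label{lem:force}
A block map over $k$ with the block sizes and the table of Lemma~\ref{lem:constant} is isomorphic to $Z(G)$ for some $G\in\R(f)(k)$.
\end{lemma}

\begin{proof}
We give the blocks the same names as before, and define $U$ and $U(\uy)$ from the blocks $U_p$.

The ranks between single blocks show that $T_a\to Q_a$ is a flag-preserving isomorphism, and that all other components on $T_a$ vanish. The table also shows that $U\to Q_a$ is an isomorphism. If $\uy$ is the $h$-th point of $\Gamma_a$, counting from zero, each map $(U_p)_{y_p}\to Q_a/(Q_a)_h$ has rank zero. Thus $U(\uy)$ is mapped into $(Q_a)_h$, and hence onto it. Through these isomorphisms, we identify $Q_a$ and $T_a$ with $U$, flagged by $\Gamma_a$.

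Each component $U_p\to V_a$ is an isomorphism, and it preserves flags when $p$ is even. Put $V=U_2$, call its flag $G^0$, and identify $V_a$ with $V$ through $U_2\to V_a$. We obtain maps $\sigma_a\colon U\to V$. The map from the whole source to the cowindow $V_a\oplus Q_a\oplus V_{a+1}$ has the same cokernel as
\[ (\sigma_a,\sigma_{a+1})\colon U\to V\oplus V, \]
because $T_a$ covers $Q_a$. By the table, the latter map has rank $d$. Its image contains the diagonal, which is the image of $U_2$, and so equals it. Hence all the $\sigma_a$ are one map $\sigma$.

Identify each $U_p$ with $V$ through $\sigma$, and let $G^t$ be the flag of $U_{2t-1}$. After a choice of basis of $V$, the block map is now $Z(G)$. Finally, apply~\eqref{eq:screen} to the window $U$ and the cowindow $V_a/G^0_j\oplus Q_a/U(\uy^{a,-})$. It shows that $G^0_j+\sigma U(\uy^{a,-})$ has rank $f(j,\ux^a)$. So $G\in\R(f)(k)$.
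\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
The arrangement $\A(Z(G))$ lives in a direct sum of copies of $V$. By Lemma~\ref{lem:constant} and Proposition~\ref{prop:block}(1), its rank function is constant on $\R(f)$. This function is a simple matricube, because $\R(f)$ has a point over a field. Property~\ref{E1} follows from Proposition~\ref{prop:block} and Lemma~\ref{lem:force}.

Consider an isomorphism $Z(G)\to Z(G')$. The components $U_p\to V_a$ are identity maps, so it acts by the same $g\in\GL_d(k)$ on all the $U_p$ and $V_a$. The components $U\to Q_a$ and $T_a\to Q_a$ are identity maps too, so it acts by $g$ on every copy of $V$. It preserves the flags of the blocks exactly when $gG=G'$. With Proposition~\ref{prop:block}(2), this proves~\ref{E2}. We finish by applying Lemma~\ref{lem:complete}.
\end{proof}

\section{Flagged modules}\label{sec:modules}

In this section, we use partial rank functions to carry out von Staudt's constructions with no assumption of general position.

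\subsection{Corner conditions}

Let $\varphi\colon V\to V'$ be a map of free modules, and let $E,E'$ be complete flags in $V,V'$. A \emph{corner condition} on $\varphi$ at $(i,j)$ prescribes the rank of $E_s\to V'/E'_h$ for all $s\le i$ and $h\ge j$. The inclusion $\varphi E_i\subseteq E'_j$ is an example. So is the relative position of two flags, with $\varphi$ the identity and $(i,j)=(\rank V,0)$.

Let $\Lambda$ be a finitely presented associative ring with unit, and let $b\ge1$. The group $\GL_b$ acts on the scheme $\Hom(\Lambda,\Mat_b)\times\Fl_b$. A $k$-point of this scheme is a $\Lambda$-module structure on $k^b$ together with a complete flag $E$, which need not be invariant.

\begin{thm}\label{thm:modules}
Let $Y\subseteq\Hom(\Lambda,\Mat_b)\times\Fl_b$ be a nonempty subscheme defined by finitely many corner conditions on the images of elements of $\Lambda$. There is a complete matricube $\M$ with four directions and an encoding $Y\to\R(\M)$.
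\end{thm}

By Theorem~\ref{thm:partial}, it is enough to encode $Y$ in some $\R(f)$.

\subsection{Submodules as flags}

Let $F$ be a complete flag in $V$. A submodule $P$ \emph{has jump set $J$} if $P+F_h$ has rank $h+|\{j\in J:j>h\}|$ for all $h$. In that case, the submodules $P\cap F_h$ and $P+F_h$, with repetitions removed, form a complete flag $F(P)$ through $P$.

\begin{lemma}\label{lem:jump}
\leavevmode
\begin{enumerate}
\item If $P\subseteq P'$ have jump sets $J$ and $J'$, then $(F,F(P),F(P'))$ has a rank function, which depends only on $J$ and $J'$.
\item If $(F,G)$ has the rank function of a pair $(F,F(P))$ with jump set $J$, then $G_{|J|}$ has jump set $J$ and $G=F(G_{|J|})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $h\in J$ exactly when $P\cap F_h$ surjects onto $F_h/F_{h-1}$. Choose $v_h\in F_h$ generating this quotient, with $v_h\in P$ if $h\in J$, and $v_h\in P'$ if $h\in J'$. All three flags are then coordinate flags for the basis $(v_h)$, in a pattern determined by $J$ and $J'$. This proves (1).

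In (2), the jump set is part of the rank function. For each $h$, the rank function shows that the term of $G$ with the rank of $G_{|J|}\cap F_h$ is contained in that intersection. It also shows that the term with the rank of $G_{|J|}+F_h$ contains that sum. Both inclusions are equalities.
\end{proof}

\subsection{The configuration}

Choose a presentation of $\Lambda$ by generators $z_0,\dots,z_N$, with the relations $z_0=0$, $z_1=1$, and finitely many relations
\begin{equation}\label{eq:relation}
z_\gamma=z_\alpha z_\beta+z_\delta.
\end{equation}
One obtains it by introducing a generator for $-1$ and for each subexpression in a given presentation. We may assume that the corner conditions concern generators. We may also assume that the list~\eqref{eq:relation} contains the four families of tautologies
\begin{equation}\label{eq:taut}
z_\delta=z_\alpha z_0+z_\delta,\qquad z_\delta=z_0z_\beta+z_\delta,\qquad z_\alpha=z_\alpha z_1+z_0,\qquad z_\beta=z_1z_\beta+z_0.
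\end{equation}

Given a complete flag $E$ in $k^b$, let $V=k^b\oplus k^b\oplus k^b$, with coordinates $(\eta,\xi,u)$. Give each block the flag $E$, and let $F$ be the forward flag. For matrices $x,y,s,c\in\Mat_b(k)$, consider the following submodules.
\[
\begin{array}{lll}
\text{point} & P(x,y)=\{(yu,xu,u)\} & \text{jump set: the third block}\\
\text{direction} & D(s)=\{(s\xi,\xi,0)\} & \text{jump set: the second block}\\
\text{line} & L(s,c)=\{(s\xi+cu,\xi,u)\} & \text{jump set: the second and third blocks}\\
\text{vertical line} & N(x)=\{(\eta,xu,u)\} & \text{jump set: the first and third blocks}
\end{array}
\]
Every submodule with one of these jump sets is a graph of the corresponding form, with unique parameters. Moreover,
\begin{gather*}
P(x,y)\subseteq L(s,c)\iff y=sx+c,\\
P(x,y)\subseteq N(x')\iff x=x',\qquad D(s)\subseteq L(s',c)\iff s=s'.
\end{gather*}
For a point $P$ and $t\in[b]$, put $P^{(t)}=P\cap F_{2b+t}$.

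Take a $k$-point of $Y$, and denote the image of $z_\alpha$ by the same symbol. We associate to it the following labeled submodules. For all $\alpha,\beta$, take
\[ P_{\alpha\beta}=P(z_\alpha,z_\beta),\qquad D_\alpha=D(z_\alpha),\qquad L_{\alpha\beta}=L(z_\alpha,z_\beta),\qquad N_\alpha=N(z_\alpha). \]
For each corner condition, say on $z_\beta$ at $(i,j)$, and for both $P=P_{00}$ and $P=P_{0\beta}$, take also
\[ P^-=P^{(i)},\qquad P^+=F_j+P^{(i)}, \]
with new labels for each condition. All these submodules have jump sets independent of the point of $Y$.

We call the following sets of labels \emph{tests}.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The nested pairs $P_{\alpha\beta}\subseteq N_\alpha$ and $D_\alpha\subseteq L_{\alpha\beta}$; the pair $P_{\beta\gamma}\subseteq L_{\alpha\delta}$ for each relation~\eqref{eq:relation}; and the pairs $P^-\subseteq P$ and $P^-\subseteq P^+$.
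\item\label{T2} The frame $\{P_{00},P_{10},P_{01}\}$.
\item\label{T3} The pair $\{P^+_{00},P^+_{0\beta}\}$, for each corner condition.
\end{enumerate}
Let $\Phi$ send the point of $Y$ to the tuple formed by $G^0=F$ and the flags $F(P)$, one for each label $P$. Let $\Sigma$ be the union of the axes and, for each test $S$, of the box $\prod_{P\in S}[\rank P]$ supported on the coordinates in $S$.

\subsection{Proof of Theorem~\ref{thm:modules}}

We first check that the ranks indexed by $[3b]\times\Sigma$ exist and are constant on $Y$. They will define $f$. For the axes and for~\ref{T1}, this is Lemma~\ref{lem:jump}(1).

For~\ref{T2}, choose a basis of $k^b$ adapted to $E$. It splits $V$ into $b$ copies of $k^3$. In each copy, every sum in question is spanned by a prescribed subset of $\{e_1,e_2,e_3,e_1+e_3,e_2+e_3\}$. These vectors form a totally unimodular matrix, so the ranks are constant.

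For~\ref{T3}, the sums not already covered by the axes are
\[ F_h+P_{00}^{(s)}+P_{0\beta}^{(t)},\qquad h\ge j,\quad s,t\le i. \]
For $h\ge b$, such a sum equals $F_h+P_{00}^{(\max(s,t))}$. For $h\le b$, there is an exact sequence
\begin{equation}\label{eq:corner}
0\to\frac{k^b}{E_h+z_\beta E_{\min(s,t)}}\to\frac{V}{F_h+P_{00}^{(s)}+P_{0\beta}^{(t)}}\to\frac{V}{F_b+P_{00}^{(\max(s,t))}}\to0.
\end{equation}
So prescribing these ranks is equivalent to the corner condition. We have obtained a morphism $\Phi\colon Y\to\R(f)$.

\smallskip

We prove~\ref{E1}. By Lemma~\ref{lem:jump}(2), a point of $\R(f)(k)$ consists of a flag $F$ and of the flags $F(P)$ of labeled submodules with the expected jump sets. These submodules satisfy the inclusions~\ref{T1}.

Identify $V/F_{2b}$ with $k^b$, and let $E$ be its induced flag. The submodules $P_{00},P_{10},P_{01}$ are the images of sections $o,o',o''\colon k^b\to V$. The test~\ref{T2} detects the equalities
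\[ F_b+P_{00}^{(t)}+P_{10}^{(t)}=F_{b+t}+P_{00}^{(t)},\qquad P_{00}^{(t)}+P_{01}^{(t)}=F_t+P_{00}^{(t)}. \]
Intersecting with $F_{2b}$ gives $F_b+(o'-o)E_t=F_{b+t}$ and $(o''-o)E_t=F_t$. Therefore
\[ (\eta,\xi,u)\longmapsto(o''-o)\eta+(o'-o)\xi+ou \]
is an isomorphism onto $V$. In these coordinates, $F$ is the forward flag, and the frame is $P(0,0)$, $P(1,0)$, $P(0,1)$.

Write $N_\alpha=N(x_\alpha)$ and $D_\alpha=D(s_\alpha)$. By~\ref{T1}, we have $P_{\alpha\beta}=P(x_\alpha,y_{\alpha\beta})$ and $L_{\alpha\beta}=L(s_\alpha,c_{\alpha\beta})$ for some matrices $y_{\alpha\beta},c_{\alpha\beta}$. The frame gives $x_0=y_{00}=y_{10}=0$ and $x_1=y_{01}=1$. Each relation~\eqref{eq:relation} gives
\[ y_{\beta\gamma}=s_\alpha x_\beta+c_{\alpha\delta}. \]
Put $y_\delta=y_{0\delta}$, and use the families~\eqref{eq:taut} in order. The first yields $c_{\alpha\delta}=y_\delta$. The second yields $s_0=0$, from $(\beta,\delta)=(1,0)$, and then $y_{\beta\delta}=y_\delta$. The third yields $s_\alpha=y_\alpha$, and the fourth yields $x_\beta=y_\beta$. Thus $z_\alpha\mapsto y_\alpha$ is a ring homomorphism, and the points, directions and lines are those associated to it.

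The jump sets and~\ref{T1} give $P^-\subseteq P^{(i)}$ and $P^+\supseteq F_j+P^-$. These are equalities by rank. By~\ref{T3} and~\eqref{eq:corner}, the corner conditions hold. This proves~\ref{E1}.

\smallskip

Finally, an isomorphism between two values of $\Phi$ preserves $F_{2b}$ and the three points of the frame. If $g$ is the map it induces on $V/F_{2b}$, it is therefore $\operatorname{diag}(g,g,g)$. Such a map matches the two configurations exactly when $g$ matches the flags $E$ and conjugates the matrices $z_\alpha$. This is~\ref{E2}. \qed

\section{Moduli schemes}\label{sec:moduli}

In this section, we prove Theorem~\ref{thm:main}.

\subsection{Corner schemes}

A \emph{corner scheme} is a subscheme of a product $\Fl(V_1)\times\dots\times\Fl(V_s)$ of complete flag schemes of free $\Z$-modules, defined by finitely many corner conditions on fixed $\Z$-linear maps $V_\alpha\to V_\beta$.

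\begin{lemma}\label{lem:closed}
A closed subscheme of a corner scheme is isomorphic to a corner scheme.
\end{lemma}

\begin{proof}
The subscheme is the intersection of the corner scheme with its own schematic closure in the product. It is therefore defined by finitely many further equations, multihomogeneous of positive degree in the Pl\"ucker coordinates of the flags $E^\alpha$. It suffices to replace one such equation by corner conditions, using auxiliary flags that are uniquely determined by the $E^\alpha$.

Lift the equation to a multilinear form in the Pl\"ucker vectors, and compose it with the maps $V_\alpha^{\otimes i}\to\bigwedge^iV_\alpha$. This gives a linear form $\theta$ on a tensor product $T=V_{\alpha_1}\otimes\dots\otimes V_{\alpha_D}$. The equation says that $\theta$ vanishes on a certain submodule $E^{\alpha_1}_{i_1}\otimes\dots\otimes E^{\alpha_D}_{i_D}$.

For an order ideal $\lambda$ of the grid $\prod_c\{1,\dots,\rank V_{\alpha_c}\}$, set
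\[ T_\lambda=\sum_{(j_1,\dots,j_D)\in\lambda}E^{\alpha_1}_{j_1}\otimes\dots\otimes E^{\alpha_D}_{j_D}. \]
Adapted bases show that $T_\lambda$ has rank $|\lambda|$, and that $\lambda\mapsto T_\lambda$ turns unions and intersections into sums and intersections. In particular, each maximal chain of order ideals gives a complete flag of $T$.

Add one factor $\Fl(T)$ for each such chain. Whenever two chains pass through the same $\lambda$, require the corresponding terms to agree. We get submodules $T'_\lambda$ of rank $|\lambda|$, increasing with $\lambda$. For each slab $\lambda=\{j_c\le h\}$, require $T'_\lambda\subseteq T_\lambda$. This is a set of corner conditions: each map $T\to V_{\alpha_c}$ obtained by applying coordinate forms to the other factors must send $T'_\lambda$ into $E^{\alpha_c}_h$.

The $T_\lambda$ satisfy these requirements, and they are the only solution. Indeed, a principal ideal is an intersection of slabs, so for it $T'_\lambda\subseteq T_\lambda$, with equality by rank. Any ideal is a union of principal ones, so for it $T'_\lambda\supseteq T_\lambda$, again with equality. The equation now becomes the corner condition $\theta(T'_\lambda)=0$ for one principal ideal $\lambda$, where the target of $\theta$ corresponds to a factor $\Fl(\Z)=\Spec\Z$. Lemma~\ref{lem:iso} concludes.
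\end{proof}

\begin{lemma}\label{lem:single}
A scheme $X$ satisfying condition \textnormal{(1)} of Theorem~\ref{thm:main} is isomorphic to a corner scheme with $s=1$.
\end{lemma}

\begin{proof}
Let $E$ be the tautological flag on $\Fl_b$, and let $\mathcal L=(\bigotimes_i\det E_i)^{\otimes e}$, whose dual is ample for $e\geq 1$. The direct image of $\mathcal O_X$ is generated as an algebra by a coherent subsheaf. For $e$ large, this subsheaf is a quotient of some $\mathcal L^{\oplus a}$. So $X$ is closed in the $a$-fold fiber power, over $\Fl_b$, of $\mathbb V=\Spec\Sym\mathcal L$. The scheme $\mathbb V$ parametrizes linear maps $\mathcal L\to\mathcal O$.

The bundle $\mathcal L$ is a tensor product of graded pieces of $E$. It is therefore a graded piece $G_p/G_{p-1}$ of one of the complete flags $G$ in $T=(\Z^b)^{\otimes D}$ constructed in the previous proof. Define a flag $G'$ in $T\oplus\Z$ by $G'_h=G_h$ for $h<p$ and $G'_h=G_{h-1}\oplus\mathcal O$ for $h\ge p$. Then $G'_{p+1}/G'_{p-1}=\mathcal L\oplus\mathcal O$. Taking graphs identifies the maps $\mathcal L\to\mathcal O$ with the flags $G''$ such that
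\[ G''_h=G'_h\quad\text{for }h\ne p,\qquad G'_p+G''_p=G'_{p+1}. \]
For an arbitrary pair $(G',G'')$, these conditions prescribe a relative position, and so define a corner scheme $\Omega\subseteq\Fl(T\oplus\Z)^2$. Thus $\mathbb V=\Fl_b\times_{\Fl(T\oplus\Z)}\Omega$ is closed in $\Fl_b\times\Omega$, and $X$ is closed in $\Fl_b\times\Omega^a$. By Lemma~\ref{lem:closed}, $X$ is isomorphic to a corner scheme.

It remains to merge the factors. Put $V=\bigoplus_\alpha V_\alpha$ and $n_\alpha=\rank(V_1\oplus\dots\oplus V_\alpha)$. Forward flags identify $\prod_\alpha\Fl(V_\alpha)$ with the subscheme of $\Fl(V)$ on which the term of rank $n_\alpha$ is killed by the projection to $\bigoplus_{\beta>\alpha}V_\beta$, for every $\alpha$. On this subscheme, a corner condition on $\varphi\colon V_\alpha\to V_\beta$ at $(i,j)$ is equivalent to a corner condition on the extension of $\varphi$ by zero at $(n_{\alpha-1}+i,\,n_{\beta-1}+j)$.
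\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

$(1)\Rightarrow(3)$. By Lemma~\ref{lem:single}, we may assume that $X\subseteq\Fl_N$ is defined by corner conditions on integer matrices. Let $\Lambda=\Mat_N(\Z)$, which is finitely presented by its matrix units $e_{ij}$. The same conditions define a subscheme $Y\subseteq\Hom(\Lambda,\Mat_N)\times\Fl_N$, whose fiber over the standard homomorphism is $X$.

Over a local ring $k$, every homomorphism $\Lambda\to\Mat_N(k)$ is conjugate to the standard one. Indeed, the $N$ summands $e_{ii}k^N$ are free and mutually isomorphic, hence of rank one. If $v$ generates the first, the vectors $e_{i1}v$ form the required basis. The stabilizer of the standard homomorphism consists of the scalars.

Let $\Phi\colon Y\to\R(\M)$ be the encoding given by Theorem~\ref{thm:modules}, and let $n$ be the rank of $\M$. Since $\PGL_n(k)=\GL_n(k)/k^\times$, the equivariant morphism
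\[ \PGL_n\times X\longrightarrow\R(\M),\qquad(h,x)\longmapsto h\,\Phi(x), \]
is surjective on $k$-points by~\ref{E1} and injective by~\ref{E2}. It is an isomorphism by Lemma~\ref{lem:iso}.

\smallskip

$(3)\Rightarrow(2)$ is immediate.

\smallskip

$(2)\Rightarrow(1)$. By Lemma~\ref{lem:complete}, we may assume that $\M$ is complete. As $X$ is closed in $\R(\M)$, it is enough to show that the first flag gives an affine morphism $\R(\M)\to\Fl_n$. We use induction on the number $m$ of directions, the case $m=1$ being trivial.

Let $\M'$ be the restriction to the first $m-1$ directions. For each maximal chain $\Gamma$ in $[n]^{m-1}$, the sums $G(\ux)$, $\ux\in\Gamma$, define a complete flag $G^\Gamma$ over $\R(\M')$. The locus in $\R(\M')\times\Fl_n$ where the last flag has a prescribed position relative to $G^\Gamma$ is a bundle of Schubert cells, and so is affine over $\R(\M')$. The scheme $\R(\M)$ is the intersection of these loci, one for each $\Gamma$. Since $\Fl_n$ is separated, the intersection is affine over $\R(\M')$ as well. \qed

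\section{Regular matricubes}\label{sec:regular}

We turn to the consequences for fields.

\begin{proof}[Proof of the first part of Theorem~\ref{thm:regular}]
Given a matricube of rank $n$, take as unknowns the coordinates of vectors $v^i_j$ in $n$-space. For each $\ux$, consider the matrix with columns $v^i_j$, $j\le x_i$. Require its minors of size $\rk(\ux)+1$ to vanish, and require a linear combination of its minors of size $\rk(\ux)$, with unknown coefficients, to equal $1$. This system is solvable exactly over the fields over which the matricube is representable.

Conversely, if a system is solvable over some field, apply Theorem~\ref{thm:main} to the affine scheme it defines. The empty class is covered by Theorem~\ref{thm:minors}.
\end{proof}

The equation $y(x^p-x)+pz=1$ is solvable over every field other than $\F_p$, which gives the example of the introduction. Next, consider
\[ g(x)=(x^2+1)(x^2-2)(x^2+2). \]
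This polynomial has a root in every $\F_p$, because one of $-1$, $2$, $-2$ is a square there. It has no rational root. So some matricube is representable over all fields of positive characteristic and over $\mathbb R$, but not over $\Q$. Thus no prime field can be left out when testing regularity.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:regular}]
Let $P(z_1,\dots,z_a)$ be an integer polynomial. Write its monomials in any order, and let $\Lambda$ be the ring with generators $z_1,\dots,z_a,x$ and the relation $P(z)g(x)=0$. Apply Theorem~\ref{thm:modules} with $b=1$ and no corner conditions. The resulting matricube $\M_P$ is representable over $\kappa$ exactly when $P(z)g(x)$ has a zero over $\kappa$. It is therefore regular if, and only if, $P$ has a rational zero.

The rank function of $\M_P$ can be computed from $P$. Indeed, the origin is a solution over $\F_2$. The constructions of Sections~\ref{sec:basic}--\ref{sec:modules} turn it into four explicit flags over $\F_2$, whose rank function is $\M_P$.

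Conversely, a matricube is regular exactly when the system written above is solvable over $\Q$ and over every $\F_p$. By a theorem of Ax~\cite{Ax}, it is decidable whether a system of integer equations is solvable modulo every prime. Solvability over $\Q$ is, after summing squares, an instance of Hilbert's tenth problem over $\Q$.
\end{proof}

\section{Excluded minors}\label{sec:minors}

We prove Theorem~\ref{thm:minors} by constructing two representable rank functions that differ only at two opposite corners of the hypercuboid.

\subsection{Two configurations of lines}

Let $w_1,w_2,w_3,t$ be a basis of $\kappa^4$, and put $w_4=-w_1-w_2-w_3$. For $\varepsilon\in\{0,1\}$, consider the four flags $\langle w_i\rangle\subset\langle w_i,t_i\rangle$, where
\[ t_1=t,\qquad t_2=t-\varepsilon w_4,\qquad t_3=t+\varepsilon w_1,\qquad t_4=t. \]
Let $\ux\in[2]^4$ have $s$ nonzero coordinates. If none of them equals $2$, the rank is $\min(s,3)$. Otherwise, it is $\min(s,3)+1$, except at $(2,2,0,0)$ and $(0,0,2,2)$, where it is $3+\varepsilon$.

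This is clear unless $\ux=2\ue_i+2\ue_j$. In that case, the rank is $3$ or $4$ according to whether or not $t_i-t_j\in\langle w_i,w_j\rangle$. The assertion follows from
\begin{gather*}
t_1-t_3=-\varepsilon w_1,\qquad t_1-t_4=0,\qquad t_2-t_3=\varepsilon(w_2+w_3),\qquad t_2-t_4=-\varepsilon w_4,\\
t_1-t_2=\varepsilon w_4,\qquad t_3-t_4=\varepsilon w_1.
\end{gather*}

To get $m$ flags, adjoin new basis vectors $t_5,\dots,t_m$, put $w_i=w_4$ for $i>4$, and replace $t_4$ by $t-t_5-\dots-t_m$. If $x_4=\dots=x_m=2$, the new rank is the old rank at $(x_1,x_2,x_3,2)$ plus $m-4$. Otherwise, the vectors $t_i$ with $i\ge4$ and $x_i=2$ are independent modulo $\kappa^4$. The new rank is then their number plus the old rank at $(x_1,x_2,x_3,x_4')$, where $x'_4=\min(1,x_4+\dots+x_m)$.

We thus have two rank functions on $[2]^m$, independent of $\kappa$. They differ only at $(2,2,0,\dots,0)$ and $(0,0,2,\dots,2)$.

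\subsection{Proof of Theorem~\ref{thm:minors}}

Let $n$ be the rank of $\N$, and take a representation of $\N$ spanning a space $H$ over a field $\kappa$. Prolong each flag until it reaches $H$, as in the proof of Lemma~\ref{lem:complete}. This step does not need simplicity, and the resulting rank function does not depend on the representation.

In $\kappa^m\oplus H$, let the $i$-th flag start with $w_i$, continue by adding the terms of the $i$-th prolonged flag of $H$, and end by adding $t_i$. Call the rank function $\rk_\varepsilon$. It is the sum of the ranks in the two summands. So it does not depend on $\kappa$, and it is representable over every field over which $\N$ is.

Let $\underline u$ be the corner of the hypercuboid that is maximal in directions $1,2$ and zero in the others, and let $\underline v$ be the opposite corner. Then $\rk_1=\rk_0+1$ at $\underline u$ and $\underline v$, and $\rk_1=\rk_0$ elsewhere. Define $\rk$ to be equal to $\rk_0$ away from $\underline v$, and to $\rk_1$ away from $\underline u$.

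A proper interval of the hypercuboid misses one of the two corners, so $\rk$ agrees on it with $\rk_0$ or with $\rk_1$. All the flags have length at least two, so this applies to every edge and every unit square. Submodularity can be checked on unit squares~\cite[Theorem 6.2]{AG}. Hence $\rk$ is a matricube $\M$, and its proper minors are representable over every field over which $\N$ is. If $\varrho_1,\dots,\varrho_m$ are the lengths of the flags of $\N$, the minor on the interval from $(1,\dots,1)$ to $(1+\varrho_1,\dots,1+\varrho_m)$ is $\N$.

Suppose that $\M$ has a representation over some field. Let $A,B,C$ be the last terms of its first three flags, and let $D$ be the sum of the last terms of the others. Ingleton's inequality~\cite{Ing} states that
\begin{multline*}
\dim A+\dim B+\dim(C+D)+\dim(A+B+C)+\dim(A+B+D)\\
\le\dim(A+B)+\dim(A+C)+\dim(A+D)+\dim(B+C)+\dim(B+D).
\end{multline*}
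Here the left-hand side is $16+5n+2(m-4)$ and the right-hand side is $15+5n+2(m-4)$. This is a contradiction. \qed

\section{Further discussions}\label{sec:further}

We close with two questions that our results leave open.

\subsection{Twisted moduli}

The projective plane does not satisfy the conditions of Theorem~\ref{thm:main}. Under a morphism $\PP^2_{\mathbb C}\to\Fl_b$, the tautological graded pieces pull back to line bundles $\mathcal O(a_i)$. The first two Chern classes of their sum vanish, so $\sum a_i^2=0$. The morphism is therefore constant, and hence not affine.

Theorem~\ref{thm:main} concerns products, that is, trivial torsors. We have not classified the bases of the others.

\begin{question}
For which schemes $X$ is some $\R(\M)$ a $\PGL_n$-torsor over $X$?
\end{question}

\subsection{Short flags}

The number of flags in Theorem~\ref{thm:main} is optimal, but the lengths of all four grow with $X$.

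\begin{question}
Is there a constant $c$ such that every nonempty affine scheme of finite type over $\Z$ is obtained from a simple matricube with four directions and $\varrho_4\le c$?
\end{question}

\end{document}
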